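\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ai}{\hat{i}}
\newcommand{\sv}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Quasi-flats in the Homology Curve Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed surface of genus $g\geq2$ and $\alpha$ a nonzero homology class. The homology curve complex $\HC(S,\alpha)$ is shown to contain a quasi-flat of dimension $3g-5$. No quasi-flat coming from an abelian group of mapping classes has larger dimension. The complex is hyperbolic only for $g=2$, and for $g\geq3$ it satisfies no subexponential isoperimetric inequality. With respect to homological distance, the largest dimension of a quasi-flat is exactly $2g-3$. Homological distance can be exponentially larger than distance in $\HC(S,\alpha)$, even between connected curves.
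\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed, connected, oriented surface of genus $g\geq2$, and fix a nonzero class $\alpha\in H_1(S,\Z)$. Irmer's \textit{homology curve complex} $\HC(S,\alpha)$ \cite{I} has a vertex for each isotopy class of oriented multicurves representing $\alpha$, and vertices with disjoint representatives span a simplex. Parallel components and null homologous submulticurves are allowed. The path metric on the one-skeleton is denoted by $d$.

Two close relatives are the complex of cycles, which Bestvina, Bux and Margalit used to study the Torelli group \cite{BBM}, and Hatcher's cyclic cycle complex \cite{Hat}. Both are contractible and have dimension $2g-3$.

The complex of curves is Gromov hyperbolic \cite{MM1}. Irmer proved that $\HC(S,\alpha)$ is not hyperbolic for $g\geq4$, by twisting about two disjoint bounding pairs. Schultens \cite{Sch} carried these two-dimensional quasi-flats over to the Kakimizu complex of a surface, and observed that in genus two this complex is a tree, like the complex of cycles.

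A \textit{quasi-flat} of dimension $n$ is a quasi-isometric embedding of $\Z^n$. Call it \textit{periodic} if $\Z^n$ can be identified with a group $A$ of mapping classes in such a way that, for some fixed multicurve $m$, the vertex assigned to each $\phi\in A$ is made of copies of curves of $\phi(m)$. Orientations and multiplicities may vary, and $A$ need not fix $\alpha$. The quasi-flats of Irmer and Schultens are periodic. The main result, proven in section \ref{flats}, is

\begin{thm}\label{main}
For all $g\geq2$ and $\alpha\neq0$, $\HC(S,\alpha)$ contains a periodic quasi-flat of dimension $3g-5$, and no periodic quasi-flat of larger dimension. For $g=2$ it is quasi-isometric to a tree. In particular, $\HC(S,\alpha)$ is Gromov hyperbolic if and only if $g=2$.
\end{thm}

Thus there is a four-dimensional quasi-flat already in genus three, where the complex of cycles has dimension three. The number $2g-3$ that one might have expected belongs to a different metric.

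\medskip
\textbf{Homological distance.} The difference of two homologous multicurves $a$ and $b$ bounds a 2-chain, whose coefficients form the \textit{overlap function} of \cite{I}. The \textit{homological distance} $\delta(a,b)$ is its maximum minus its minimum, for representatives making this number least. It will only be used for \textit{taut} vertices, meaning those with no two parallel, oppositely oriented components. By \cite[Appendix]{I}, $\delta$ restricts to the distance in the cyclic cycle complex.

\begin{thm}\label{deltarank}
With respect to $\delta$ there is a quasi-flat of dimension $2g-3$, and there is no coarse embedding of $\Z^n$ for $n>2g-3$.
\end{thm}

The upper bound is in the spirit of Haettel's convex bicombing on the complex of homologous multicurves \cite{Hae}; a direct proof is given in section \ref{overlap}. It follows that for $g\geq3$, $\HC(S,\alpha)$ does not coarsely embed in the cyclic cycle complex.

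Theorem 5 of \cite{I} asserts that $\delta\leq(6g-6)d$ for multicurves without parallel components or null homologous submulticurves. This assertion is false, and the true comparison is exponential. Let $F_0=0$, $F_1=1,\ldots$ be the Fibonacci numbers.

\begin{thm}\label{gap}
Suppose $\alpha$ is primitive. Any two curves $a,b$ representing $\alpha$ satisfy $d(a,b)\leq\delta(a,b)\leq4g^{d(a,b)}$. For every $n\geq1$ there are two such curves with $d(a,b)\leq2n$ and $\delta(a,b)\geq2F_{n+1}-1$.
\end{thm}

The inequality $d\leq\delta$ is due to Irmer.

\medskip
\textbf{Filling loops.} Quasi-flats are compatible with nonpositive curvature, but in genus at least three this fails as well. Attach a disc to every edge loop of length at most $r$. Let $\Area_r(\ell)\leq\infty$ be the least number of these discs in a van Kampen diagram for the loop $\ell$.

\begin{thm}\label{area}
Suppose $g\geq3$. For every $r\geq3$ there are loops $\ell_n$ in $\HC(S,\alpha)$ of length $O(n)$ for which $\Area_r(\ell_n)$ grows at least exponentially. Hence $\HC(S,\alpha)$ is not quasi-isometric to a $\mathrm{CAT}(0)$ space, or to any geodesic space with a polynomial coarse isoperimetric inequality.
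\end{thm}

The loops come from those of Bridson--Vogtmann \cite{BV} and Hamenst\"adt--Hensel \cite{HH}.

\medskip
\textbf{Method.} Adjacency in $\HC(S,\alpha)$ ignores multiplicities. A path of multicurves whose components span a subspace $W$ of homology is therefore a path for every class in $W$ at once. This lets mapping classes act that preserve $W$ but move $\alpha$. When $\dim W=g$, such paths are confined to the meridians of one handlebody. When $\dim W=g-1$ they have enough room to produce $g-2$ extra dimensions.

\medskip
\textbf{What is not proven.} For $g\geq3$, no upper bound is obtained for the dimension of an arbitrary quasi-flat in $\HC(S,\alpha)$. Whether $3g-5$ remains optimal without periodicity is left open.

\section{Supports of Multicurves}\label{supports}

Homology has rational coefficients unless stated otherwise. Geometric and algebraic intersection numbers are written $i$ and $\ai$.

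A \textit{system} $m$ is a set of isotopy classes of disjoint, essential, unoriented curves. The span $\sv m\subset H_1(S)$ of its curves is isotropic. The curves are independent exactly when $m$ does not separate $S$, and then they are part of an integral basis. Two systems are called \textit{disjoint} if their union is a system, so they may share curves. An integral class with zero algebraic intersection with each curve of $m$ is represented by a multicurve disjoint from $m$.

For a nonzero subspace $W\subset H_1(S)$, let $X(W)$ be the graph whose vertices are the systems with $\sv m\supset W$ and whose edges join disjoint systems. Write $X(\alpha)=X(\Q\alpha)$, with metric $d_\alpha$. Note that $X(W)\subset X(\alpha)$ when $\alpha\in W$, and that a mapping class $\phi$ takes $X(W)$ isomorphically to $X(\phi W)$.

The \textit{support} of a vertex of $\HC(S,\alpha)$ is its underlying system. The vertex is \textit{carried} by any system containing its support. It is \textit{basic} if it is taut and its support is nonseparating.

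\begin{lem}\label{support}
Every vertex of $X(\alpha)$ carries a basic vertex. If $v,v'$ are carried by $m,m'$, then $|d(v,v')-d_\alpha(m,m')|\leq2$. Any two basic vertices are joined by a geodesic through basic vertices.
\end{lem}

\begin{proof}
Choose curves of $m$ forming a basis of $\sv m$. They are part of an integral basis, so $\alpha$ is an integral combination of them. Vertices carried by disjoint systems are equal or adjacent. Paths can therefore be transferred in one direction by taking supports, and in the other by choosing basic vertices. Doing both to the interior vertices of a geodesic proves the last claim.
\end{proof}

\subsection{Twisting}
For a system $P$ with its curves oriented, and $t\in\Z^P$, let $T^t=\prod_{c\in P}T_c^{t_c}$ be the corresponding product of Dehn twists. Put $w_c=\ai(\alpha,c)$. Then, up to a global sign convention,
\begin{equation}\label{twist}
T^t\alpha=\alpha+\sum_ct_cw_c[c],\qquad \ai(\alpha,T^t\alpha)=\sum_ct_cw_c^2 .
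\end{equation}

\begin{lem}\label{annular}
Suppose $w_c\neq0$ for all $c\in P$. There is a constant $C$ such that $d_\alpha(T^sm,T^tm)\geq\frac1C|s-t|_\infty-C$ whenever $T^sm$ and $T^tm$ are vertices of $X(\alpha)$.
\end{lem}

\begin{proof}
As in \cite{I}, use the annular projections of \cite[Section 2.4]{MM2}. Every vertex of $X(\alpha)$ crosses $c$, because $w_c\neq0$. The projection to the annulus about $c$ is therefore defined and Lipschitz on all of $X(\alpha)$. The projections of $T^sm$ and $T^tm$ are at distance $|s_c-t_c|$, up to a bounded error.
\end{proof}

\subsection{A pants decomposition}\label{necklace}
Cut $S$ along curves $e_1,\ldots,e_{g-1}$ into a cyclic chain of two-holed tori, with indices modulo $g-1$. Cut the $j$th torus along curves $a_j,b_j$ into a pair of pants bounded by $e_{j-1},a_j,b_j$ and a pair of pants $Q_j$ bounded by $a_j,b_j,e_j$. Let $P_0$ be the resulting pants decomposition.

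In the $j$th torus take two disjoint arcs from $e_{j-1}$ to $e_j$. The first crosses $a_j$ once and misses $b_j$, and the second crosses $b_j$ once and misses $a_j$. The two arcs arriving at $e_j$ can be joined to the two arcs leaving it in either order, so all the arcs can be joined into one curve $y$. With suitable orientations,
\[
\ai(y,a_j)=\ai(y,b_j)=1,\qquad \ai(y,e_j)=2,\qquad [e_j]=[a_j]+[b_j],
\]
and all crossings are positive. Since $y$ is nonseparating, this picture can be moved by a homeomorphism so that $\alpha$ is a positive multiple of $[y]$. Then $w_c\neq0$ for all $c\in P_0$.

\section{Straightening the Overlap Function}\label{overlap}

The cutting and pasting in this section goes back to work on the Kakimizu complex, see \cite{PS,Sch,Hae}, and to the path construction algorithm of \cite{I}.

Fix a hyperbolic metric on $S$. Let $\tilde S$ be the $\Z$-cover classified by $\ai(\alpha,\cdot)$, with generating deck transformation $\tau$. It is disconnected if $\alpha$ is not primitive. A \textit{height function} is a function $u:\tilde S\to\R$ with $u\circ\tau=u+1$ that is locally constant off the preimage of a finite graph in $S$. Values on the graph are ignored.

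The jumps of $u$ form a real 1-cycle $\partial u$ in $S$ representing $\alpha$. Every such cycle arises from a height function, unique up to a constant. The difference of two height functions descends to $S$, and $\osc$ denotes its maximum minus its minimum. Call $u$ \textit{straight} if $\partial u$ is supported on disjoint simple closed geodesics. A taut vertex $a$ determines an integer valued straight function $u_a$, up to a constant.

\begin{lem}\label{straight}
To each height function $u$ one can assign a straight function $u^*$ so that:
\begin{enumerate}
\item $u^*=u$ if $u$ is straight, and $(u+s)^*=u^*+s$ for $s\in\R$;
\item $u\leq v$ implies $u^*\leq v^*$;
\item $u^*$ is integer valued if $u$ is, and each curve of $\partial u^*$ is homotopic into the support of $\partial u$;
\item if $\partial u$ is a multicurve, $\partial u^*$ is the sum of its geodesic representatives.
\end{enumerate}
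In particular, $\osc(u^*-v^*)\leq\osc(u-v)$.
\end{lem}

\begin{proof}
Let $U\subset\tilde S$ be a subsurface with compact boundary. By a compactly supported isotopy, move each essential boundary curve into a thin collar of its geodesic, and each inessential one into a small disc. Outside these collars and discs, $U$ then agrees with a subsurface $U^*$ with geodesic boundary. This subsurface does not depend on the choices: $\partial U^*$ is the sum of the oriented geodesics, and $U^*$ agrees with $U$ outside a compact set. If $U$ lies in the interior of $U'$, their boundaries are disjoint and one isotopy serves for both. Hence $U^*\subset U'^*$.

Let $U_s$ be a regular neighbourhood of the closure of $\{u\geq s\}$. The subsurfaces $U_s^*$ decrease with $s$, satisfy $U_{s+1}^*=\tau U_s^*$, and lie in finitely many $\tau$-orbits. Since they are nested, their boundaries do not cross, and so project to disjoint simple closed geodesics. Put $u^*(x)=\sup\{s:x\in U_s^*\}$. Properties (1)--(4) follow from the construction, and the last claim follows from (1) and (2).
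\end{proof}

\begin{lem}\label{path}
For taut vertices, $\delta(a,b)=\osc(u_a-u_b)$. There is a path from $a$ to $b$ of length at most $\delta(a,b)$ whose vertices are disjoint from every curve disjoint from both $a$ and $b$.
\end{lem}

\begin{proof}
The overlap function of any two representatives is the difference of their height functions. By lemma \ref{straight}, its oscillation is at least $\osc(u_a-u_b)$. For $a\neq b$, equality is attained by drawing all components close to their geodesics and interleaving the copies of any common curve.

Normalise so that $0\leq u_b-u_a\leq\delta$, and put $v_k=\max(u_a,u_b-\delta+k)^*$ for $0\leq k\leq\delta$. Then $v_0=u_a$, $v_\delta=u_b$ and $0\leq v_{k+1}-v_k\leq1$. A crossing of two integral cycles forces oscillation at least two, so the cycles $\partial v_k$ form a path. Their curves are homotopic into $a\cup b$.
\end{proof}

So $\delta$ is a metric on taut vertices, and $d\leq\delta$. By its definition, it is invariant under the stabiliser of $\alpha$.

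\begin{cor}\label{relative}
Let $\beta\neq0$ be an integral class, and let $m,m'$ be vertices of $X(\beta)$ disjoint from a system $z$. Then $z\cup m$ and $z\cup m'$ lie in the same component of $X(\sv z+\Q\beta)$.
\end{cor}

\begin{proof}
Apply lemma \ref{path} to basic vertices of $\HC(S,\beta)$ carried by $m$ and $m'$, and add $z$ to the supports along the path.
\end{proof}

\begin{proof}[Proof of theorem \ref{deltarank}]
The curves of $P_0$ span a subspace of dimension $g$. By \eqref{twist}, the $t\in\Z^{P_0}$ with $T^t\alpha=\alpha$ form a lattice of rank $2g-3$. Consider its orbit through the vertex consisting of parallel copies of $y$. The orbit map is Lipschitz for $\delta$, since the action is isometric. By lemmas \ref{support} and \ref{annular} and the inequality $d\leq\delta$, it is a quasi-flat for both $\delta$ and $d$.

For the upper bound, let $\mathcal F$ be the set of straight functions modulo constants, with the metric $\osc$. It is a countable union of affine spaces of dimension $2g-3$, one for each pants decomposition whose span contains $\alpha$. Each of them is complete, hence closed. By the countable sum theorem \cite{HW}, $\mathcal F$ has covering dimension at most $2g-3$.

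Let $q$ be a coarse embedding of $\Z^n$, with $n>2g-3$. Then $\delta(q(j),q(k))\leq K|j-k|$ for some $K$, where $|\cdot|$ is the sup norm. Choose straight functions $u_j$ representing $q(j)$ so that $u_j-u_0$ has mean zero on $S$. Then $|u_j-u_k|\leq K|j-k|$ pointwise. On the cube $I=[0,N]^n$ use McShane's extension formula, followed by straightening:
\[
\Phi(x)=\Big(\max_{j\in I\cap\Z^n}\big(u_j-K|x-j|\big)\Big)^* .
\]
By lemma \ref{straight}, this defines a $2K$-Lipschitz map $I\to\mathcal F$ with $\Phi(j)=u_j$.

Some fibre of $\Phi$ has diameter $N$. Otherwise, by compactness, $\Phi(I)$ would have a finite open cover of multiplicity at most $n$ whose preimages have diameter less than $N$. No preimage would meet two opposite faces of $I$, contradicting Lebesgue's covering theorem. Rounding two points of this fibre gives lattice points with $|j-k|\geq N-1$ and $\delta(q(j),q(k))\leq2K$. This is impossible for large $N$.
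\end{proof}

\section{Distance and Homological Distance}

\begin{proof}[Proof of theorem \ref{gap}]
Let $\|v\|$ be the number of components of $v$. Suppose $v$ and $v'$ are adjacent basic vertices, and let $\Gamma$ be the graph dual to the union of their supports. The support of $v'$ is nonseparating. So for each of its curves $x$, some embedded cycle of $\Gamma$ crosses $x$ and no other curve of $v'$. Computing the intersection of this cycle with $\alpha$ in two ways shows that $x$ has multiplicity at most $\|v\|$ in $v'$. Hence $\|v'\|\leq g\|v\|$.

Any two vertices of $\Gamma$ are joined by an embedded path, so $\delta(v,v')\leq\|v\|+\|v'\|$. Summing along a geodesic through basic vertices gives, for all basic $a$ and $b$,
\begin{equation}\label{expbound}
\delta(a,b)\leq4\|a\|\,g^{d(a,b)}.
\end{equation}
This proves the first claim.

For the examples, let $a=x_0$ be a curve representing $\alpha$, and let $x_0\cup x_1$ be a nonseparating pair. Inductively, let $x_{j+2}$ be a band sum of $x_j$ and $x_{j+1}$ with $[x_j]=[x_{j+1}]+[x_{j+2}]$. Then $v_j=F_{j+1}x_j+F_jx_{j+1}$ represents $\alpha$, and $v_j$ is adjacent to $v_{j+1}$. Let $Y$ be a one-holed torus containing $x_n$ and missing $x_{n+1}$. Put $c=\partial Y$ and $b=T_c(a)$. Since $T_c$ fixes $v_n$, it follows that $d(a,b)\leq2n$.

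Put $p=F_{n+1}$, and make $a$ and $c$ geodesic. The homomorphism $\ai(\alpha,\cdot)$ maps $H_1(Y,\Z)$ onto $p\Z$. It is also nonzero on a loop outside $Y$, so $a\not\subset Y$. The lifts $\tilde a_j=\tau^j\tilde a_0$ of $a$ are closed curves, each separating the two ends of $\tilde S$. A component $\tilde Y$ of the preimage of $Y$ runs out to both ends, and its boundary is the $\tau^p$-orbit of a closed lift $\tilde c$ of $c$. Every $\tilde a_j$ meets $\tilde Y$ without being contained in it, and so crosses $\partial\tilde Y$. The finite set $J=\{j:i(\tilde a_j,\tilde c)>0\}$ therefore meets every residue class modulo $p$, and has diameter $h\geq p-1$.

A lift $\tilde b$ of $b$ is obtained by twisting $\tilde a_0$ about all the lifts of $c$. The $\tilde a_j$ are disjoint, so \cite[Proposition 3.4]{FM} gives
\[
i(\tilde b,\tilde a_j)=\sum_ki(\tau^k\tilde c,\tilde a_0)\,i(\tau^k\tilde c,\tilde a_j).
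\]
This is positive for $j=\pm h$. Along one side of the geodesic $\tilde b$, the function $u_b$ is constant, while $u_a$ varies by at least $2h+1$. Hence $\delta(a,b)\geq2p-1$.
\end{proof}

\textbf{Remark.} By \eqref{expbound} and theorem \ref{deltarank}, a quasi-flat of basic vertices with a bounded number of components has dimension at most $2g-3$. Unbounded multiplicities are therefore essential to theorem \ref{main}.

\section{Handlebodies}

Let $V$ be a handlebody with boundary $S$. A \textit{meridian} is a curve bounding a disc in $V$, and a \textit{cut system} is a nonseparating system of $g$ meridians. The meridians span the $g$-dimensional subspace $L=\ker(H_1(S)\to H_1(V))$, which the intersection form identifies with the dual of $H_1(V)$. The following facts are standard.
\begin{itemize}
\item Every curve disjoint from a cut system is a meridian.
\item Every basis of $L\cap H_1(S,\Z)$ is represented by a cut system, by handle slides.
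\item Any two cut systems are joined by a sequence of cut systems in which consecutive terms are disjoint, by disc surgery.
\end{itemize}
For $0\neq W\subset L$, all cut systems of $V$ therefore lie in one component of $X(W)$, denoted by $X(W,V)$. A mapping class that preserves $W$ and extends over $V$ preserves $X(W,V)$.

\subsection{Generic classes}
For a cut system $D$ and $\gamma\in H_1(V,\Z)$, put $|\gamma|_D=\sum_{c\in D}|\ai(\gamma,c)|$. A class $\beta\in L$ is \textit{$M$-generic} for $D$ if $\ai(\gamma,\beta)\neq0$ whenever $0<|\gamma|_D\leq M$. This excludes only finitely many hyperplanes of $L$.

\begin{lem}\label{generic}
Suppose $\beta$ is $g^R$-generic for $D$, and $m$ is a system containing $D$. Every vertex of $X(\beta)$ within distance $R$ of $m$ consists of meridians and contains a cut system of $V$.
\end{lem}

\begin{proof}
Let $R\geq1$, and let $m'$ be adjacent to $m$. It is disjoint from $D$, so it consists of meridians. The graph $\Gamma$ dual to $D\cup m'$ is a spine of $V$, and each embedded cycle $\gamma$ in $\Gamma$ has $0<|\gamma|_D\leq g$. Such a cycle cannot avoid the edges dual to $m'$, since then $\ai(\gamma,\beta)=0$. The edges not dual to $m'$ therefore lie in a maximal tree. The edges outside this tree are dual to a cut system $D'\subset m'$.

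The basis of $H_1(V,\Z)$ dual to $D'$ consists of embedded cycles, so $|\gamma|_D\leq g|\gamma|_{D'}$ for all $\gamma$. Hence $\beta$ is $g^{R-1}$-generic for $D'$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of theorem \ref{area}]
Hamenst\"adt and Hensel \cite[Section 3]{HH}, building on \cite{BV,HaMo}, give words $\omega_n$ of length $O(n)$ in three fixed mapping classes extending over $V$, with the following properties. Each $\omega_n$ is trivial as a mapping class, and the area $A_n$ of its image in $\Out(\pi_1V)$ grows at least exponentially.

Fix a cut system $D$, and join it to its image under each of the three generators by a path of cut systems. Then $\omega_n$ traces out a loop $\lambda_n$ of cut systems, based at $D$, of length $|\lambda_n|=O(n)$. Put $R=|\lambda_n|+rA_n$. Let $\alpha$ be $k$ times a primitive class, and let $c_1,\ldots,c_g$ be the curves of $D$. For large $M$, the class $\beta=k\sum_jM^{j-1}[c_j]$ is $g^R$-generic for $D$, and is also $k$ times a primitive class. Thus $\HC(S,\beta)\cong\HC(S,\alpha)$. Let $\ell_n$ be the loop of basic vertices of $\HC(S,\beta)$ carried by $\lambda_n$.

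Suppose $\ell_n$ has a diagram with $N\leq A_n$ discs. The supports of all its vertices are within distance $R$ of $D$ in $X(\beta)$. By lemma \ref{generic}, their dual graphs are spines of $V$, and so define vertices of the spine of Outer space \cite{CV}. Adjacent vertices give graphs at distance at most two, since both are collapses of the graph dual to the union. The image of $\omega_n$ in the spine is thus filled by $N$ loops of length at most $2r$. Since $\Out(\pi_1V)$ acts properly and cocompactly on the spine, $A_n\leq C(N+n)$, with $C$ independent of $n$. In all cases, $\Area_r(\ell_n)\geq\min(A_n,A_n/C-n)$.
\end{proof}

\subsection{A spare handle}
The next lemma supplies the extra dimensions. It uses Putman's theorem \cite{Put}, see also \cite[Theorem 2]{HM}. On a closed surface of genus at least three, two homologous nonseparating curves are joined by a sequence of homologous curves in which consecutive terms are disjoint.

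\begin{lem}\label{spare}
Suppose $g\geq3$, and $W\subset L$ has dimension $g-1$. Let $\Sigma\subset S$ be a subsurface of genus two bounded by a single meridian. If $\phi$ is supported in $\Sigma$ and fixes $L$ pointwise, then $\phi$ preserves $X(W,V)$.
\end{lem}

\begin{proof}
The disc bounded by $\partial\Sigma$ cuts off a handlebody of genus $g-2$ on the side away from $\Sigma$. The span of its meridians meets $W$ in dimension at least $g-3$. So there is a nonseparating system $z$ of $g-3$ meridians outside $\Sigma$, with $\sv z\subset W$. It is empty if $g=3$.

Cutting $V$ along discs bounded by $z$ gives a handlebody of genus three. Its boundary $\bar S$ is obtained from $S\setminus z$ by adding discs, and $H_1(\bar S)=\sv z^\perp/\sv z$. In this handlebody choose meridians $x,x'$, missing the added discs, so that $m=z\cup x\cup x'$ spans $W$ and is part of a cut system of $V$. Then $m\in X(W,V)$, and it suffices to join $m$ to $\phi(m)=z\cup\phi(x)\cup\phi(x')$ in $X(W)$.

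The curves $x$ and $\phi(x)$ are homologous in $\bar S$, so Putman's theorem applies. An isotopy in $\bar S$ is a composition of isotopies missing the added discs and slides across one disc, and each slide replaces a curve by a disjoint one. This gives curves $x=x_0,\ldots,x_l=\phi(x)$ in $S\setminus z$, with consecutive ones disjoint and $[x_j]\equiv\pm[x]$ modulo $\sv z$.

Put $\beta=[x']=[\phi(x')]$, so that $W=\sv{z\cup x_j}+\Q\beta$ for every $j$. As $W$ is isotropic, for $0\leq j<l$ there is a vertex $n_j$ of $X(\beta)$ disjoint from $z\cup x_j\cup x_{j+1}$. Put $n_{-1}=x'$ and $n_l=\phi(x')$. By corollary \ref{relative}, $z\cup x_j\cup n_{j-1}$ is joined to $z\cup x_j\cup n_j$ in $X(W)$. For $j<l$, the latter is disjoint from $z\cup x_{j+1}\cup n_j$. Concatenating gives the required path.
\end{proof}

\section{Quasi-flats}\label{flats}

This section proves theorem \ref{main}.

\subsection{Genus two}
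This case is a short deduction from \cite{BBM}. Since $X(\alpha)$ depends only on the line $\Q\alpha$, assume that $\alpha$ is primitive. The complex of cycles is then a tree whose vertices are the basic vertices, and the endpoints of each edge are disjoint.

Conversely, two disjoint basic vertices are carried by one pants decomposition. If this contains a separating curve, it carries only one basic vertex. Otherwise the real cycles on it representing $\alpha$ form a line containing at most three basic vertices, and consecutive ones span an edge of the tree. By lemma \ref{support}, $\HC(S,\alpha)$ is quasi-isometric to the tree, so it has no quasi-flat of dimension two. The proof of theorem \ref{deltarank} gave a periodic quasi-flat of dimension $2g-3=1=3g-5$.

From now on $g\geq3$.

\subsection{A quasi-flat of dimension $3g-5$}
Use $P_0$ and $y$ from section \ref{necklace}, and call the $2g-2$ curves $a_j,b_j$ \textit{light}. They span $\Lambda=\sv{P_0}$. Their differences span $\Lambda_0=\Lambda\cap\alpha^\perp$, which has dimension $g-1$.

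\medskip
\textbf{The handlebody.} Let $U$ be the handlebody in which every curve of $P_0$ is a meridian. Since $y$ crosses $a_1$ once, attaching a 2-handle to $U$ along $y$ gives a handlebody $U'$ of genus $g-1$. Attach a 2-handle to $S\times[0,1]$ along $y\times\{1\}$, and glue $U'$ to the surgered boundary component. The result is a handlebody $V$ with boundary $S$. The curve $y$ is a meridian of $V$, and so is every meridian of $U$ disjoint from $y$.

\medskip
\textbf{Twists that extend.} Let $c,c'$ be distinct light curves. A regular neighbourhood of $y\cup c\cup c'$ is a two-holed torus. Its boundary curves are band sums of $c$ and $c'$, so they are meridians of $U$. They miss $y$, so they are meridians of $V$. They represent $\pm([c]-[c'])$, and it follows that
\[
L=\Q\alpha\oplus\Lambda_0 .
\]
The two discs they bound cut a solid torus from $V$. On its boundary, $c$ and $c'$ are parallel. They therefore cobound an annulus in $V$, and twisting along this annulus extends $T_cT_{c'}^{-1}$ over $V$.

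Let $B\subset\Z^{P_0}$ consist of the $t$ supported on light curves with $\sum t_c=0$. It has rank $2g-3$, and $T^t$ extends over $V$ for every $t\in B$. Such a twist fixes $\Lambda_0$ pointwise and adds $\sum t_c[c]\in\Lambda_0$ to $[y]$. Choose a hyperplane $\Lambda_1\subset\Lambda_0$, and put
\[
W=\Q\alpha\oplus\Lambda_1,\qquad B_1=\Big\{T^t:\ t\in B,\ \sum t_c[c]\in\Lambda_1\Big\}.
\]
Then $\dim W=g-1$ and $\rank B_1=2g-4$. The group $B_1$ preserves $W$ and extends over $V$, so it preserves $X(W,V)$.

\medskip
\textbf{The remaining twists.} For $1\leq j\leq g-1$ put
\[
\rho_j=T_{a_j}^2T_{b_j}^2T_{e_j}^{-1}.
\]
This fixes $\Lambda$ pointwise. It also fixes $[y]$, because $2[a_j]+2[b_j]-2[e_j]=0$. So it fixes $L$ pointwise.

Let $\Sigma_j$ be a regular neighbourhood of $Q_j\cup y$. Outside $Q_j$, the curve $y$ consists of an arc from $e_j$ to $a_j$ and an arc from $e_j$ to $b_j$. Hence $\Sigma_j$ has Euler characteristic $-3$ and one boundary curve, so it has genus two. The boundary curve is a band sum of $a_j$, $b_j$ and $e_j$ and misses $y$, so it is a meridian of $V$. Since $\rho_j$ is supported in $\Sigma_j$, lemma \ref{spare} shows that $\rho_j$ preserves $X(W,V)$.

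\medskip
\textbf{The orbit.} Let $A$ be generated by $B_1$ and the $\rho_j$. It consists of twists about $P_0$, and $\rho_j$ is the only generator involving $e_j$. So $A$ is free abelian of rank $(2g-4)+(g-1)=3g-5$. It acts by automorphisms on the connected graph $X(W,V)$. For a cut system $D$ of $V$, the orbit map $\phi\mapsto\phi(D)$ is therefore Lipschitz into $X(W,V)$, and hence into $X(\alpha)$. By lemma \ref{annular} it is a quasi-isometric embedding into $X(\alpha)$. By lemma \ref{support}, the basic vertices carried by the systems $\phi(D)$ form a periodic quasi-flat in $\HC(S,\alpha)$.

\subsection{No periodic quasi-flat is larger}
Suppose $A\cong\Z^n$ with $n\geq3g-4$, and suppose $\phi\mapsto\phi(m)$ is a quasi-isometric embedding of $A$ into $X(\alpha)$. Every $\phi^{-1}\alpha$ lies in the isotropic subspace $\sv m$.

By \cite{BLM,Iv}, after passing to finite index there is a system $P$ with the following properties. The group $A$ fixes each curve of $P$ and each component of $S\setminus P$. On each component, it restricts either to the trivial group or to a cyclic group generated by a pseudo-Anosov map. The kernel $A_0$ of these restrictions consists of twists $T^t$ about $P$. Let $p=|P|$, and let $k$ be the number of pseudo-Anosov components. Then
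\[
n\leq\rank A_0+k,\qquad k\leq3g-3-p,\qquad k\leq p+1 .
\]
In particular $p\geq1$.

\medskip
\textbf{Step 1: the system $P$.} By \eqref{twist} and isotropy, every $T^t\in A_0$ satisfies
\begin{equation}\label{iso}
\sum_ct_cw_c^2=0 .
\end{equation}
If $w_c=0$, then $T_c$ acts on $X(\alpha)$ and fixes a vertex. A product of such commuting twists has bounded orbits. So no nontrivial element of $A_0$ involves only curves with $w_c=0$.

It follows that $\rank A_0\leq p-1$. As $n\geq3g-4$, this forces $\rank A_0=p-1$ and $k=3g-3-p$. Thus $p\geq3$, and every component of $S\setminus P$ is a pair of pants, a four-holed sphere or a one-holed torus.

Since $A_0$ is nontrivial, some $w_c$ is nonzero, and $A_0$ has finite index in the lattice defined by \eqref{iso}. Then every $w_c$ is nonzero, since otherwise $A_0$ would contain a power of $T_c$. So no curve of $P$ separates, there are no one-holed tori, and $\Lambda=\sv P$ has dimension $g$.

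\medskip
\textbf{Step 2: $A$ extends over a handlebody.} By \eqref{twist}, the orbit $A_0\alpha$ is the translate by $\alpha$ of a lattice of full rank in $\Lambda_0=\Lambda\cap\alpha^\perp$. It spans the $g$-dimensional space $L=\Q\alpha\oplus\Lambda_0$, and is not contained in finitely many hyperplanes of $L$. Hence $\sv m=L$, and $m$ contains a cut system $D$ of a handlebody $V$ whose meridians span $L$.

Let $s\in A$, and choose $R$ with $d_\alpha(\phi m,\phi sm)\leq R$ for all $\phi\in A$. Choose $\phi\in A_0$ so that $\beta=\phi^{-1}\alpha$ is $g^R$-generic for $D$. Then $d_\beta(m,sm)\leq R$. By lemma \ref{generic}, $s(D)$ is a cut system of $V$, so $s$ extends over $V$. No curve of $P$ is a meridian of $V$, because $\alpha\in L$ and $w_c\neq0$.

\medskip
\textbf{Step 3: there are no pairs of pants.} McCullough \cite[Theorem 1]{McC} proved the following. If a product of nontrivial twists about disjoint, nonisotopic curves extends over $V$, then each of the curves is a meridian or cobounds an annulus in $V$ with another one.

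For distinct $c,c'\in P$, the group $A_0$ contains some $T_c^jT_{c'}^{j'}$ with $j,j'\neq0$. So $c$ and $c'$ cobound an annulus, one of $[c]\pm[c']$ lies in $L$, and $|w_c|=|w_{c'}|$. Three nonzero numbers of equal absolute value cannot sum to zero, so no component of $S\setminus P$ is a pair of pants. All components are therefore four-holed spheres, and $p=2g-2$.

\medskip
\textbf{Step 4: the action on $\pi_1V$.} Let $K$ be the kernel of $A\to\Out(\pi_1V)$. The target has virtual cohomological dimension $2g-3$ \cite{CV}, so $\rank K\geq g-1$.

Suppose $\phi\in K$ is pseudo-Anosov on a component $Y$, and suppose first that $\pi_1Y\to\pi_1V$ is not injective. By the loop theorem $Y$ contains a meridian $x$, which is not peripheral. The meridian $\phi(x)\subset Y$ is distinct from $x$, and so crosses it. An outermost arc of intersection of their discs gives an essential arc, with both ends on $x$, in a pair of pants of $Y\setminus x$. Surgery along this arc shows that the other two boundary curves of that pair of pants are meridians. They belong to $P$, contrary to step 2.

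So $\pi_1Y$ injects. The iterates under $\phi$ of a nonperipheral curve in $Y$ then give infinitely many conjugacy classes of $\pi_1Y$ inside one conjugacy class of $\pi_1V$. This is impossible for a finitely generated subgroup of a free group, since its finite core graph has only finitely many closed paths reading a given cyclic word.

Hence $K\subset A_0$. Elements of $K$ act trivially on $H_1(V)$, and therefore on its dual $L$, so they fix $\alpha$. By \eqref{twist} they satisfy $\sum t_cw_c[c]=0$, which gives $\rank K\leq p-g=g-2$. This contradiction completes the proof of theorem \ref{main}. \qed

\end{document}
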